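\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bk}{\mathbf k}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\vth}{\vartheta}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\allowdisplaybreaks

\begin{document}

\title[A short proof of the transition threshold]{A short proof of the transition threshold of Couette flow for 2D Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

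\begin{abstract}
We give a short proof of a theorem of Ren and Wei. For Richardson number $\g^2>\frac14$ and $\frac{\nu+\mu}{2\g\sqrt{\nu\mu}}<2-\e$, the stratified Couette flow on $\T\times\R$ is asymptotically stable under perturbations of size $c(\min\{\nu,\mu\})^{1/3}$ in $H^{s+1/2}$, $s>\frac32$. One multiplier serves for all times, and one trilinear inequality controls every nonlinear term, including the pressure.
\end{abstract}

\section{Introduction}

We study the Boussinesq system on $\T\times\R$, with viscosity $\nu>0$ and thermal diffusivity $\mu>0$:
\begin{equation}\label{B}
\left\{\begin{array}{l}
\p_tv+v\cdot\nabla v-\nu\Delta v+\nabla\pi=-(0,\rho),\\
\p_t\rho+v\cdot\nabla\rho-\mu\Delta\rho=0,\qquad \dv v=0.
\end{array}\right.
\end{equation}
Together with a hydrostatic pressure, the pair $v_s=(y,0)$, $\rho_s=1-\g^2y$ is a stationary solution. We assume that its Richardson number $\g^2$ lies in the Miles--Howard range $\g^2>\frac14$ \cite{Howard,Miles}. Put $\kappa=\min\{\nu,\mu\}$. The transition threshold problem asks for which $\alpha$ all perturbations of size $c\kappa^\alpha$ remain small.

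For the 2D Navier--Stokes equations in Sobolev spaces, Bedrossian, Vicol and Wang \cite{BVW} reached $\alpha=\frac12$. Masmoudi and Zhao \cite{MZ} reached $\alpha=\frac13$, and Wei and Zhang \cite{WZ} obtained this exponent at low regularity by treating $t\le\nu^{-1/6}$ and $t\ge\nu^{-1/6}$ separately. For \eqref{B}, the linear inviscid theory is developed in \cite{YL,BCD}, and Zhai and Zhao \cite{ZZ} proved nonlinear stability with $\alpha=\frac12$. The exponent $\frac13$ is due to Knobel \cite{Knobel}, for $\nu=\mu$ and Sobolev index at least $13$, and to Ren and Wei \cite{RW}, for unequal coefficients and any Sobolev index above $2$. Our aim is a simpler proof of the latter result.

Write $v=v_s+u$ and $\rho=\rho_s+\g^2\vth$, and regard $U=(u,\vth)$ as a function of $t$, $X=x-yt$ and $Y=y$. With $\nabla_L=(\p_X,\p_Y-t\p_X)$, $\dv_L=\nabla_L\cdot{}$ and $\Delta_L=\nabla_L\cdot\nabla_L$, we get
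\begin{equation}\label{sys}
\left\{\begin{array}{l}
\p_tu-\nu\Delta_Lu+(u_2,\g^2\vth)+\nabla_Lp_L=F:=-u\cdot\nabla_Lu-\nabla_Lp_{NL},\\
\p_t\vth-\mu\Delta_L\vth-u_2=G:=-u\cdot\nabla_L\vth,\\
\dv_Lu=0,\qquad U|_{t=0}=U_{in}=(u_{in},\vth_{in}),
\end{array}\right.
\end{equation}
where
\[
-\Delta_Lp_L=2\p_Xu_2+\g^2(\p_Y-t\p_X)\vth,\qquad -\Delta_Lp_{NL}=\sum_{i,j}\nabla_L^iu_j\,\nabla_L^ju_i .
\]
The data are real, $\dv u_{in}=0$, and $f_{\neq}$ denotes $f$ minus its average in $X$.

\begin{theorem}[Ren--Wei \cite{RW}]\label{main}
Assume $\kappa\in(0,1)$, $\g>\frac12$, $s>\frac32$, $0<\e<1/\g$ and $\frac{\nu+\mu}{2\g\sqrt{\nu\mu}}<2-\e$. Set $\epsilon=\e/16$. There are $c,C>0$, depending only on $\g,s,\e$, with the following property. If $\|U_{in}\|_{H^{s+1/2}}\le c\kappa^{1/3}$, then \eqref{sys} has a global solution, and for all $t\ge0$ we have

\noindent{\rm(1)} global stability:
\begin{equation}\label{T1}
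\|\jb{\nabla_L}^{\frac12}(u,\vth)\|_{H^s}\le C\|U_{in}\|_{H^{s+1/2}};
\end{equation}
{\rm(2)} inviscid damping:
\begin{equation}\label{T2}
\|(u_1)_{\neq}\|_{L^2}+\jb t\|u_2\|_{L^2}+\|\vth_{\neq}\|_{L^2}\le C\jb t^{-\frac12}e^{-\epsilon\kappa^{1/3}t}\|U_{in}\|_{H^{s+1/2}};
\end{equation}
{\rm(3)} enhanced dissipation:
\begin{equation}\label{T3}
\|\jb{\nabla_L}^{\frac12}(u_{\neq},\vth_{\neq})\|_{H^s}\le Ce^{-\epsilon\kappa^{1/3}t}\|U_{in}\|_{H^{s+1/2}}.
\end{equation}
\end{theorem}

\begin{rmk}
To our knowledge, \cite{RW} contains the only earlier proof at this generality. It uses two multipliers, one on each side of $t=\kappa^{-1/6}$. Each has its own commutator lemmas and its own energy estimate with three nonlinear terms. The proof below uses no result of \cite{RW}, and quotes only standard local existence.
\end{rmk}

Three observations account for the simplification.
\begin{enumerate}
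\item[(i)] The weight that controls echoes can be defined as a convolution, with the derivative falling on the kernel. Then the \emph{whole} bounded weight obeys the gradient bound that \cite[Lemma 3.1]{RW} gives for the short-time weight. So time need not be split.
\item[(ii)] The factor $e^{\epsilon\kappa^{1/3}t}$ can also be placed on the zero modes with $|\xi|>\kappa^{-1/3}$, since diffusion damps them fast enough. Its jump then involves only frequencies of size at most $\kappa^{-1/3}$, where no commutator is needed. As a result, no nonlinear term has to be absorbed by $\kappa\|\nabla_L\,\cdot\,\|^2$.
\item[(iii)] By symmetry, the pressure is bounded by the part of the transport term in which the advecting velocity has the higher frequency. So a single kernel covers the entire nonlinearity.
\end{enumerate}

The remaining ingredients are borrowed. The quadratic form \eqref{Q}, its pairing with $\jb{\nabla_L}^{1/2}$, and the symmetrization of the transport term are as in \cite{RW}. Bounded monotone weights go back to Alinhac \cite{Al}, and are used for Couette flow in \cite{BGM,BVW}. The echo weight is a variant of those in \cite{WZ,RW}, and the Cauchy--Schwarz step that exploits it follows \cite[Lemma 5.3]{RW}. The resonance profile with exponent $\frac32$ appears in \cite{Knobel}. At high regularity, multipliers that avoid the splitting at $\kappa^{-1/6}$ are used in \cite{Knobel} and, for the MHD equations, in \cite{WYZ}.

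\smallskip
\noindent{\bf Notations.} Constants in $\lesssim$ and $\sim$ depend only on $\g,s,\e$. We write $\jb{x}=(1+|x|^2)^{1/2}$ and $x_+=\max\{x,0\}$. The dot product on $\mathbb C^n$ is bilinear. Frequencies are $\bk=(k,\xi)\in\Z\times\R$, the symbol $\int d\bk$ means $\sum_k\int d\xi$, and $\|\cdot\|$ is the $L^2(d\bk)$ norm. The Fourier transform is unitary. Set
\[
\lambda=\kappa^{1/3},\qquad \bk_t=(k,\xi-kt),\qquad \Lambda=\jb{\bk_t},\qquad r=\frac{|k|}{|\bk_t|}.
\]
Thus $\Lambda$ is the symbol of $\jb{\nabla_L}$, and $r=\jb{t-\xi/k}^{-1}$ for $k\neq0$, while $r=0$ for $k=0$. Incompressibility reads $\bk_t\cdot\hat u=0$ and gives $|\hat u_2|=r|\hat u|$. We use
\begin{equation}\label{elem}
\Lambda\le2\jb t\jb\bk,\qquad \jb\bk\le2\jb t\Lambda,\qquad x^{-\alpha}y^{-\beta}\le x^{-\alpha-\beta}+y^{-\alpha-\beta}\quad(x,y,\alpha,\beta>0).
\end{equation}
For a frequency $\ba=(k_a,\xi_a)$ we abbreviate $\Lambda(t,\ba)$ to $\Lambda_a$, and similarly for other functions.

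\section{Scheme of the proof of Theorem \ref{main}}

We begin with the inequality that converts \eqref{T3} into \eqref{T2}.

\begin{lemma}\label{damp}
If $\dv_Lu=0$, then
\[
\|U_{\neq}\|_{L^2}+\jb t\|u_2\|_{L^2}\lesssim\jb t^{-\frac12}\|\jb{\nabla_L}^{\frac12}U_{\neq}\|_{H^s}.
\]
\end{lemma}

\begin{proof}
Let $k\ne0$. The product $|\bk||\bk_t|$ is at least $k^2$, and also at least $|\det(\bk,\bk_t)|=k^2t$. Hence $\jb tk^2\lesssim|\bk||\bk_t|$, and
\[
1+\jb tr\lesssim\jb\bk\lesssim\jb t^{-\frac12}\Lambda^{\frac12}\jb\bk^{\frac32}.
\]
Now use $|\hat u_2|=r|\hat u|$, $s>\frac32$ and Plancherel's theorem.
\end{proof}

Next we define the multiplier. For $\bk\in\R^2$ let
\begin{align*}
&g(t,\bk)=\Gamma(r),\qquad \Gamma(r)=r^{3/2}+\min\{\lambda,r^2/\lambda\},\qquad \phi(t,\bk)=\int_0^tg(\tau,\bk)\,d\tau,\\
&\Psi(t,\bk)=\int_{k_a\ne0}\jb{\bk-\ba}^{2-2s}\,\frac{\phi(t,\ba)}{|k_a|}\,d\ba,\qquad M(t,\bk)=\phi(t,\bk)+\Psi(t,\bk)+\Psi(t,0).
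\end{align*}
The first term of $\Gamma$ captures inviscid damping, the second captures enhanced dissipation, and $\Psi$ controls the echoes. Let $Z=\{(0,\xi):|\xi|\le1/\lambda\}$ and $\chi=1-\mathbf 1_Z$. Put
\begin{equation}\label{m}
A=\Lambda^{\frac12}\jb\bk^se^{-NM},\qquad m=e^{\epsilon\lambda t\chi}A,\qquad W=\p_tM+\lambda\chi,
\end{equation}
where $N=1+\frac1{2\g-1}$. Lemma \ref{grad} below shows that $0\le M\lesssim1$, so that
\begin{equation}\label{msim}
m\sim e^{\epsilon\lambda t\chi}\Lambda^{\frac12}\jb\bk^s .
\end{equation}

The energy density is
\begin{equation}\label{Q}
Q=|\hat u|^2+\g^2|\hat\vth|^2+\re(\hat\vth\,\overline{\hat u_1})=S\hat U\cdot\overline{\hat U},
\end{equation}
where $S$ is a constant real symmetric $3\times3$ matrix. With $Q_0=|\hat u|^2+\g^2|\hat\vth|^2$ we have $2\g|\hat\vth||\hat u|\le Q_0$. Therefore
\begin{equation}\label{Qsim}
\Big(1-\frac1{2\g}\Big)Q_0\le Q\le2Q_0,\qquad |\hat\vth||\hat u|\le\frac Q{2\g-1}.
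\end{equation}
Define
\[
E(t)=\int m^2Q\,d\bk,\qquad D(t)=\int Wm^2Q\,d\bk .
\]

We recall the local theory. On bounded time intervals, \eqref{sys} is a uniformly parabolic semilinear system, and $H^{s+1/2}$ is an algebra. The usual contraction argument gives a unique maximal solution
\[
U\in C([0,T^*);H^{s+1/2})\cap L^2_{loc}([0,T^*);H^{s+3/2}),
\]
and $\|U(t)\|_{H^{s+1/2}}$ is unbounded if $T^*<\infty$. On compact subintervals of $[0,T^*)$, the weight $m$ is comparable to $\jb\bk^{s+1/2}$, the function $\p_t\log m$ is bounded, and $\p_tU\in L^2H^{s-1/2}$. Hence $E$ is locally absolutely continuous, and the integrals in Section \ref{energy} converge absolutely for almost every $t$.

The theorem rests on the following estimate.

\begin{proposition}\label{key}
Let $\nu,\mu,\g,s,\e$ be as in Theorem \ref{main}. There is $C_*=C_*(\g,s,\e)$ such that, for almost every $t\in(0,T^*)$,
\[
E'(t)+\frac\e8D(t)\le C_*\kappa^{-\frac13}E(t)^{\frac12}D(t).
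\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Since $E(0)\sim\|U_{in}\|^2_{H^{s+1/2}}$, we can choose $c$ so that $C_*E(0)^{1/2}\le\e\lambda/16$. By Proposition \ref{key}, $E$ is nonincreasing as long as $C_*E^{1/2}\le\e\lambda/8$. By continuity, $E(t)\le E(0)$ on $[0,T^*)$. As $\chi=1$ for $k\neq0$, \eqref{msim} and \eqref{Qsim} give \eqref{T1} and \eqref{T3} on this interval. By \eqref{T1} and \eqref{elem}, $\|U(t)\|_{H^{s+1/2}}\lesssim\jb t^{1/2}\|U_{in}\|_{H^{s+1/2}}$, so $T^*=\infty$. Finally, \eqref{T2} follows from \eqref{T3} and Lemma \ref{damp}.
\end{proof}

\section{Properties of the multiplier $m$}

\begin{lemma}\label{grad}
We have $0\le M\lesssim1$. The function $A(t,\cdot)$ is even and continuous on $\R^2\setminus\{0\}$. For $k\ne0$ it is $C^1$, and
\begin{equation}\label{dA}
|\nabla_\bk\log A|\lesssim\frac{\jb t}{|\bk_t|},\qquad |\p_\xi\log A|\lesssim\frac1{|k|}.
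\end{equation}
\end{lemma}

\begin{proof}
Evenness is clear. Consider the norm $n(\bk)=|k|+|\xi|/\jb t$ on $\R^2$. It satisfies $|k|\le n(\bk)\le2|\bk|$ and $|\bk_t|\le\jb tn(\bk)$. So a gradient of size $O(1/n)$ obeys both bounds in \eqref{dA}. This covers $\log\jb\bk$, and both bounds are immediate for $\log\Lambda$. It remains to treat $\phi$ and $\Psi$.

\smallskip
\noindent\textbf{The weight $\phi$.} The function $\Gamma$ is $4$-Lipschitz on $[0,1]$, $\Gamma(0)=0$, and $\int_\R\Gamma(\jb\tau^{-1})\,d\tau\lesssim1$ uniformly in $\lambda$. For $k\neq0$ and $\sigma=\xi/k$,
\[
\phi=\int_{-\sigma}^{t-\sigma}\Gamma(\jb\tau^{-1})\,d\tau\lesssim1,\qquad
|\p_\sigma\phi|\le4\Big|\frac1{\jb\sigma}-\frac1{\jb{t-\sigma}}\Big|\le4\min\Big\{1,\frac{tk^2}{|\bk||\bk_t|}\Big\}.
\]
Since $|\nabla_\bk\sigma|=|\bk|/k^2$ and $\p_\xi\sigma=1/k$, both bounds hold for $\phi$. If $|\sigma|>2\jb t$, then $|\tau|\ge|\sigma|/2$ in the integral, so $\phi\le8t/|\sigma|$. In all cases, therefore, $(1+|\sigma|/\jb t)\phi\lesssim1$, that is,
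\begin{equation}\label{phin}
n(\bk)\,\phi(t,\bk)\lesssim|k|.
\end{equation}
In particular, $\phi$ is continuous at $(0,\xi)$ for $\xi\ne0$.

\smallskip
\noindent\textbf{The weight $\Psi$.} We integrate in $\xi_a$ and use \eqref{elem} and $2s-2>1$:
\[
\Psi(t,\bk)\lesssim\sum_{j\ne0}|j|^{-1}\jb{k-j}^{3-2s}\le\sum_{j\ne0}\big(|j|^{2-2s}+\jb{k-j}^{2-2s}\big)\lesssim1 .
\]
Next we differentiate the kernel. Using $n(\bk)\le n(\ba)+2|\bk-\ba|$, \eqref{phin} and $2s-1>2$, we get
\begin{align*}
n(\bk)|\nabla_\bk\Psi|&\lesssim\int_{k_a\ne0}\big(n(\ba)+|\bk-\ba|\big)\jb{\bk-\ba}^{1-2s}\frac{\phi(t,\ba)}{|k_a|}\,d\ba\\
&\lesssim\int\jb{\bk-\ba}^{1-2s}\,d\ba+\Psi(t,\bk)\lesssim1 .\qedhere
\end{align*}
\end{proof}

For $\ba,\bb\in\Z\times\R$ and $\bc=\ba+\bb$, define
\begin{equation}\label{K}
K=\delta\,\big(|k_b|+r_a\Lambda_b\big)\frac{m_c}{m_am_b},\qquad
\delta=\begin{cases}1,&|\bb|\le|\ba|,\\ (1-m_b^2/m_c^2)_+,&|\bb|>|\ba|.\end{cases}
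\end{equation}
Note that $K=0$ when $k_a=k_b=0$. Let $H=\jb\bk^{\frac12-s}+\Lambda^{\frac12-s}$. Since $s>\frac32$ and $\bk\mapsto\bk_t$ preserves $d\bk$, we have $\|H\|\lesssim1$.

\begin{lemma}\label{kernel}
With $\ell=\min\{\jb\ba,\jb\bb\}$,
\begin{equation}\label{Kbd}
K\lesssim\big(1+\lambda^{-\frac12}(r_a+r_b)\big)(H_a+H_b)+\lambda^{-1}r_a\Lambda_a^{-\frac12}\ell^{1-s}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $(k_a,k_b)\ne(0,0)$. Put $\ell_t=\min\{\Lambda_a,\Lambda_b\}$ and $J=e^{\epsilon\lambda t(1-\chi_a-\chi_b)}$. The triangle inequality gives $\jb\bc\le2\jb\ba\jb\bb/\ell$ and $\Lambda_c\le2\Lambda_a\Lambda_b/\ell_t$. By \eqref{msim},
\begin{equation}\label{prod}
K\lesssim J\delta\,\big(|k_b|+r_a\Lambda_b\big)\,\ell^{-s}\ell_t^{-\frac12}.
\end{equation}
At most one of $\ba,\bb$ lies in $Z$, so $J\le1$. If one does, then $\ell_t\le2/\lambda$. If neither does, then $J\jb t=e^{-\epsilon\lambda t}\jb t\lesssim1/\lambda$, while $\ell_t\le2\jb t\ell$ by \eqref{elem}. In both situations $J\ell_t\lesssim\ell/\lambda$. This and \eqref{elem} give
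\begin{equation}\label{two}
J\ell_t^{\frac12}\ell^{-s}\lesssim\lambda^{-\frac12}(H_a+H_b),\qquad \ell^{1-s}\ell_t^{-\frac12}\le H_a+H_b .
\end{equation}

\noindent\textbf{Case 1: $\Lambda_b\le4\Lambda_a$.} Here $|k_b|+r_a\Lambda_b\le(r_a+r_b)\Lambda_b\le4(r_a+r_b)\ell_t$. So \eqref{Kbd} follows from \eqref{prod}, \eqref{two} and $\delta\le1$.

\smallskip
\noindent\textbf{Case 2: $\Lambda_b>4\Lambda_a$.} Now $\ell_t=\Lambda_a$. If $\bb\in Z$, then $k_b=0$ and $\Lambda_b\le2/\lambda$, so \eqref{prod} is bounded by the last term of \eqref{Kbd}. For $\bb\notin Z$ we claim that
\begin{equation}\label{comm}
\delta\Lambda_b\lesssim\jb t\ell,\qquad \delta|k_b|\lesssim\ell+r_b\ell_t .
\end{equation}
This suffices. Indeed, $r_a\ne0$ forces $\ba\notin Z$, so the first bound gives $J\delta r_a\Lambda_b\lesssim\lambda^{-1}r_a\ell$. Inserted in \eqref{prod}, this yields the last term of \eqref{Kbd}. The second bound and \eqref{two} yield the first term.

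If $|\bb|\le|\ba|$, then $\ell=\jb\bb$ and \eqref{comm} is trivial. Otherwise $\ell=\jb\ba$. Since $\chi_b=1$, we have $m_c/m_b\le A_c/A_b$, and so
\[
\delta\le\min\{1,\,2|\log A_c-\log A_b|\}.
\]
The segment from $\bb$ to $\bc$ meets $\{k=0\}$ at most once, and along it
\[
|\bk_t|\ge|\bb_t|-|\ba_t|\ge\Lambda_b-1-\Lambda_a\ge\Lambda_b/2 .
\]
Hence \eqref{dA} gives $\delta\lesssim\jb t|\ba|/\Lambda_b$, which is the first bound in \eqref{comm}. The second is trivial if $|k_b|\le2|k_a|$. If $|k_b|>2|k_a|$, then $|k|\ge|k_b|/2$ along the segment, and \eqref{dA} gives
\[
\delta|k_b|\lesssim\frac{|k_b|}{\Lambda_b}\jb t|k_a|+|\xi_a|\le r_b\big(\Lambda_a+|\ba|\big)+|\ba|\le r_b\ell_t+2\ell .
\]
Here we used $\jb t|k_a|=|\ba_t-(0,\xi_a)|\le\Lambda_a+|\ba|$.
\end{proof}

\begin{lemma}\label{tri}
For every $f\ge0$ on $\Z\times\R$ and every $t\geq0$,
\[
\iint K\,f_af_bf_c\,d\ba\,d\bb\lesssim\lambda^{-1}\|f\|\,\|\sqrt Wf\|^2 .
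\]
\end{lemma}

\begin{proof}
We have $W\ge g\ge r^2$ everywhere, and $W\ge\lambda$ for $k\neq0$. Where $K\ne0$, at least two of $k_a,k_b,k_c$ are nonzero. There
\[
1+\lambda^{-\frac12}(r_a+r_b)\le3\lambda^{-1}\big(\sqrt{W_aW_b}+\sqrt{W_aW_c}+\sqrt{W_bW_c}\big).
\]
By Young's and H\"older's inequalities, for $f_1,f_2,f_3\geq0$,
\[
\iint(H_a+H_b)f_1(\ba)f_2(\bb)f_3(\bc)\,d\ba\,d\bb\le2\|H\|\|f_1\|\|f_2\|\|f_3\|.
\]
Taking two of the $f_i$ equal to $\sqrt Wf$ and the third equal to $f$ handles the first term of \eqref{Kbd}.

The last term of \eqref{Kbd} vanishes unless $k_a\ne0$, and then
\[
r_a\Lambda_a^{-\frac12}\le r_a^{\frac32}|k_a|^{-\frac12}\le g_a|k_a|^{-\frac12},\qquad \ell^{2-2s}\le\jb{\bc-\ba}^{2-2s}+\jb\ba^{2-2s}.
\]
By the Cauchy--Schwarz inequality and the definition of $\Psi$, its contribution is at most $\lambda^{-1}$ times
\begin{align*}
&\Big(\iint g_af_a^2f_b^2\,d\ba\,d\bb\Big)^{\frac12}\Big(\int f_c^2\int_{k_a\ne0}\big(\jb{\bc-\ba}^{2-2s}+\jb\ba^{2-2s}\big)\frac{g_a}{|k_a|}\,d\ba\,d\bc\Big)^{\frac12}\\
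&\qquad=\|\sqrt gf\|\,\|f\|\,\Big(\int\big(\p_t\Psi(t,\bc)+\p_t\Psi(t,0)\big)f_c^2\,d\bc\Big)^{\frac12}\le\|f\|\,\|\sqrt Wf\|^2 .\qedhere
\end{align*}
\end{proof}

\section{Energy estimate for all times}\label{energy}

\begin{proof}[Proof of Proposition \ref{key}]
\textbf{Step 1: linear terms.} Put $\zeta=\xi-kt$ and $q=k\zeta/|\bk_t|^2$. In Fourier variables, \eqref{sys} reads
\begin{align*}
\p_t\hat u&=-\nu|\bk_t|^2\hat u-(\hat u_2,\g^2\hat\vth)+\frac{2k\hat u_2+\g^2\zeta\hat\vth}{|\bk_t|^2}\,\bk_t+\hat F,\\
\p_t\hat\vth&=-\mu|\bk_t|^2\hat\vth+\hat u_2+\hat G .
\end{align*}
The relation $k\hat u_1+\zeta\hat u_2=0$ gives
\[
\re(\hat u_2\overline{\hat u_1})=-q|\hat u|^2,\qquad \frac{k^2-\zeta^2}{|\bk_t|^2}\hat u_2=r^2\hat u_2+q\hat u_1 .
\]
Omitting the diffusion and $(F,G)$ for a moment, we thus have $\p_t\hat u_1=r^2\hat u_2+q(\hat u_1+\g^2\hat\vth)$ and
\[
\p_tQ_0=2q|\hat u|^2,\qquad
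\p_t\re(\hat\vth\,\overline{\hat u_1})=q\big(\g^2|\hat\vth|^2-|\hat u|^2+\re(\hat\vth\,\overline{\hat u_1})\big)+r^2\re(\hat\vth\,\overline{\hat u_2}).
\]
Adding these identities and restoring the omitted terms, we obtain
\begin{equation}\label{dQ}
\p_tQ=qQ+r^2\re(\hat\vth\,\overline{\hat u_2})-|\bk_t|^2R+2\re\big(S(\hat F,\hat G)\cdot\overline{\hat U}\big).
\end{equation}
Here, by the hypothesis on $\nu,\mu$ and by \eqref{Qsim},
\begin{align*}
R&:=2\nu|\hat u|^2+2\mu\g^2|\hat\vth|^2+(\nu+\mu)\re(\hat\vth\,\overline{\hat u_1})\\
&\ge\Big(2-\frac{\nu+\mu}{2\g\sqrt{\nu\mu}}\Big)\big(\nu|\hat u|^2+\mu\g^2|\hat\vth|^2\big)\ge\frac\e2\kappa Q .
\end{align*}
From \eqref{m},
\[
\p_t\log m^2=-\frac{k\zeta}{\Lambda^2}-2N\p_tM+\frac\e8\lambda\chi,\qquad\text{and}\qquad \Big|q-\frac{k\zeta}{\Lambda^2}\Big|=\frac{|q|}{\Lambda^2}\le r^2\quad(k\in\Z).
\]
With \eqref{dQ}, \eqref{Qsim} and the choice of $N$, this gives
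\begin{equation}\label{dE}
E'\le\int\Big[Nr^2-2N\p_tM-\frac\e2\kappa|\bk_t|^2+\frac\e8\lambda\chi\Big]m^2Q\,d\bk+\mathcal N,
\end{equation}
where $\mathcal N=2\re\int m^2S(\hat F,\hat G)\cdot\overline{\hat U}\,d\bk$. We next observe that
\begin{equation}\label{ED}
\lambda\chi\le g+\kappa|\bk_t|^2 .
\end{equation}
This is clear if $|\bk_t|\ge1/\lambda$. If $|\bk_t|<1/\lambda$ and $\chi=1$, then $k\ne0$, so $r>\lambda$ and $g\ge\lambda$. Since $r^2\le g\le\p_tM$, $N\geq1$ and $\e<2$, the bracket in \eqref{dE} is at most
\[
-\p_tM-\frac\e2\kappa|\bk_t|^2+\frac\e8\lambda\chi\le-\frac\e4W+\frac\e8\lambda\chi\le-\frac\e8W .
\]
Hence $E'+\frac\e8D\le\mathcal N$.

\smallskip
\noindent\textbf{Step 2: nonlinear terms.} We have $(F,G)=-u\cdot\nabla_LU-(\nabla_Lp_{NL},0)$. Let $\bc=\ba+\bb$ as before. The transport term contributes $-\frac1\pi\iint m_c^2\,I(\bb,\bc)\,d\bb\,d\bc$ to $\mathcal N$, where
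\[
I(\bb,\bc)=\re\Big(i\big(\hat u(\ba)\cdot\bb_t\big)\,S\hat U(\bb)\cdot\overline{\hat U(\bc)}\Big).
\]
We have $\hat u(-\ba)=\overline{\hat u(\ba)}$ and $\hat u(\ba)\cdot\bb_t=\hat u(\ba)\cdot\bc_t$, and $S$ is real and symmetric. Hence $I(\bc,\bb)=-I(\bb,\bc)$, and
\[
\Big|\iint m_c^2\,I\,d\bb\,d\bc\Big|=\Big|\iint(m_c^2-m_b^2)_+\,I\,d\bb\,d\bc\Big|\le\iint\delta\,m_c^2\,|I|\,d\bb\,d\bc .
\]
For the pressure,
\[
|\bc_t|^2\hat p_{NL}(\bc)=-\frac1{2\pi}\int\big(\hat u(\ba)\cdot\bb_t\big)\big(\hat u(\bb)\cdot\ba_t\big)\,d\bb .
\]
The integrand is symmetric in $\ba$ and $\bb$, and $\hat u(\bb)\cdot\ba_t=\hat u(\bb)\cdot\bc_t$. Therefore
\[
|\bc_t||\hat p_{NL}(\bc)|\le\frac1\pi\int_{|\bb|\le|\ba|}|\hat u(\ba)\cdot\bb_t|\,|\hat u(\bb)|\,d\bb,
\]
and $\delta=1$ on this region. Finally, $|\hat u_2|=r|\hat u|$ gives $|\hat u(\ba)\cdot\bb_t|\le(|k_b|+r_a\Lambda_b)|\hat u(\ba)|$. So both contributions are controlled by the kernel \eqref{K}. With $f=m|\hat U|$, Lemma \ref{tri} and \eqref{Qsim} yield
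\[
|\mathcal N|\lesssim\iint K\,f_af_bf_c\,d\ba\,d\bb\lesssim\lambda^{-1}\|f\|\,\|\sqrt Wf\|^2\lesssim\kappa^{-\frac13}E^{\frac12}D .
\]
Together with Step 1, this proves the proposition.
\end{proof}

\end{document}
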